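\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\capa}{Cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\title[Exact off-diagonal asymptotics of capacitance matrices]{Exact off-diagonal asymptotics of capacitance matrices without periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the leading term of the off-diagonal capacitance coefficients for nonperiodic chains and screens of Lipschitz resonators. If the gaps are bounded and two resonators lie at distance $d$, their coefficient is $-q_iq_j/(4\pi d\log^2d)$ in a chain and $-(q_i^+q_j^++q_i^-q_j^-)/(2\pi d^3)$ in a screen, where each weight is attached to a single resonator. The relative errors are $\cO(1/\log d)$ and $\cO(\log d/d)$, and both are optimal. For arbitrary gaps, we give necessary and sufficient conditions for these two laws. The result for chains follows from an exact formula in terms of Wiener integrals, which also covers finite, curved and branching chains. Finally, every infinite configuration is either relatively dense, with exponential decay, or has arbitrarily distant pairs with coefficients of size at least $cd^{-3}$.
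\end{abstract}

\maketitle

\noindent\textbf{Keywords.} Capacitance operator, subwavelength resonators, nonperiodic structures, Wiener integral, Benedicks domains.

\medskip
\noindent\textbf{AMS Subject classifications.} 31B15, 31B25, 35J05, 35B40.

\tableofcontents

\section{Introduction}
The low resonant frequencies of a system of high-contrast inclusions are described, to leading order, by its capacitance matrix $\cC$ \cite{ADH}. In a large system, the entries far from the diagonal measure how strongly distant resonators are coupled. Their size and their finer structure enter the study of spectral convergence and of localisation by disorder \cite{ABQU,AQ}.

For a periodic chain with one resonator per cell, Ammari, Barandun, Qiu and Uhlmann \cite{ABQU} extracted the leading singularity of the Floquet symbol and obtained the decay $|n|^{-1}\log^{-2}|n|$. Ammari and Qiu \cite{AQ} added estimates for finite differences. Periodicity was removed by Ammari and Thalhammer \cite[Theorems 2.5--2.7]{AT}. For spheres with bounded gaps, at mutual distances $d_{ij}$, they proved that $|\cC_{ij}|$ is comparable to $d_{ij}^{-1}\log^{-2}(2+d_{ij})$ in a cylinder and to $d_{ij}^{-3}$ in a slab, and that it decays exponentially in a crystal. This leaves open whether a disordered structure has a leading term, and which geometric assumptions the three rates require.

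We answer both questions. Under the assumptions of \cite{AT}, and for general shapes, we prove for chains and screens, respectively,
\[
 -\cC_{ij}=\frac{q_iq_j}{4\pi d_{ij}\log^2d_{ij}}\Big(1+\cO\Big(\frac1{\log d_{ij}}\Big)\Big),\qquad
 -\cC_{ij}=\frac{q_i^+q_j^++q_i^-q_j^-}{2\pi d_{ij}^3}\Big(1+\cO\Big(\frac{\log d_{ij}}{d_{ij}}\Big)\Big).
\]
At leading order, the disorder therefore acts only through one or two weights per resonator. Neither error can be improved. We then drop the assumption on the gaps and characterise the chains and screens that obey these laws. For chains we also drop the cylinder, and obtain an exact formula which remains valid when the rate changes. For crystals, we show that relative density is necessary for any decay faster than $d^{-3}$, and that the exponential rate need not exist.

Our proofs are potential-theoretic. We write $\cC_{ij}$ as a pairing of two unit potentials on a shell between the resonators, and approximate each of them there by a monopole or by half-space Poisson kernels. Several ideas have classical precedents. Upper bounds for harmonic functions by exponentials of Wiener integrals are due to Maz'ya \cite{M84}, and asymptotics near cusps to Verzhbinskii and Maz'ya \cite{VM}. Our dichotomy for screens is modelled on that of Benedicks \cite{Ben} for closed subsets of a hyperplane. In that setting, capacitary criteria were found by Carleson and Totik \cite{CT} and by Carroll and Gardiner \cite{CG}, and heat kernel asymptotics in product form by Collet, Mart\'inez and San Mart\'in \cite{CMS}. Factorisations up to constants, such as \eqref{eq:product} below, are a familiar consequence of the boundary Harnack principle \cite{Aik,Han}; we give a direct proof of the one we need.

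Section \ref{sec:main} contains the statements and Section \ref{sec:prelim} the tools common to all geometries. Section \ref{sec:far} analyses the unit potentials at large distances. The criteria and the leading terms are derived in Section \ref{sec:crit}. Section \ref{sec:ex} gives examples and proves sharpness, and Section \ref{sec:concl} lists what remains open.

\section{Setting and Main Results}\label{sec:main}
Let $\{D_i\}_{i\in\cI}$ be a finite or countable family of bounded Lipschitz domains in $\R^3$ with connected complements. We assume throughout that
\begin{equation}\label{eq:standing}
 B_1(x_i)\subset D_i\subset B_{r_{\max}}(x_i),\qquad \dist(\conv D_i,\conv D_j)\ge d_{\min}>0\quad(i\ne j).
\end{equation}
After a choice of the unit of length, this includes all configurations in \cite[Theorems 2.5--2.7]{AT}. Put $K=\bigcup_i\overline{D_i}$, $\Omega=\R^3\setminus K$ and $d_{ij}=|x_i-x_j|>2$. We use coordinates $z=(z_\perp,z_\parallel)\in\R^2\times\R$, with $x_i=(a_i,s_i)$, and denote open discs in $\R^2$ by $B'_t(w)$.

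The unit potential $V_i$ is the continuous function on $\R^3$ that is harmonic in $\Omega$, equals $\delta_{ik}$ on $\overline{D_k}$ and vanishes at infinity. It exists and is unique by \cite[Theorem 3.5]{AT}, and $0\le V_i\le1$. Its charge $\sigma_i=-\Delta V_i$ is a measure which is nonnegative on $\overline{D_i}$ and nonpositive elsewhere. With $n$ the normal pointing out of $D_j$, the capacitance matrix and the net charge in a ball are
\[
 \cC_{ij}=-\int_{\partial D_j}\partial_nV_i\dd S=\sigma_i(\overline{D_j}),\qquad e_i(r)=\sigma_i(\overline{B_r(x_i)}).
\]
Constants $c,C>0$, and those implicit in $\cO$ and in the two-sided comparison $\asymp$, depend only on $r_{\max}$, $d_{\min}$ and the parameters in the hypotheses at hand.

We normalise Newtonian capacity by $\capa(\overline{B_r})=4\pi r$. The capacity density and the Wiener integral at $x_i$ are
\[
 \gamma_i(r)=\frac{\capa(K\cap\overline{B_r(x_i)})}{4\pi r},\qquad W_i(r)=\int_2^r\gamma_i(t)\frac{\dd t}t.
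\]
Our first result assumes only that the density is small at large scales.

\begin{theorem}[Wiener law]\label{thm:wiener}
Assume that $\gamma_i(r)\le\omega(r)$ for all $i\in\cI$ and $r\ge1$, where $\omega$ is nonincreasing, $r^{1/4}\omega(r)$ is nondecreasing, and
\[
 \varepsilon(r):=\omega(r)+\int_r^\infty\omega(t)^2\frac{\dd t}t<\infty.
\]
Then the limits $\kappa_i=\lim_{r\to\infty}e_i(r)\exp W_i(r)$ exist, $\kappa_i\asymp1$, and for all $i\ne j$,
\begin{equation}\label{eq:wiener}
 -\cC_{ij}=\frac{\kappa_i\kappa_j}{4\pi d_{ij}}\exp\Big(-W_i(d_{ij})-W_j(d_{ij})+\cO(\varepsilon(d_{ij}))\Big).
\end{equation}
The assumption holds, with $\varepsilon(r)\le C/\log r$ for $r\ge2$, whenever $K$ lies within distance $\rho$ of a closed, connected, unbounded set $\Gamma$ satisfying $\mathcal H^1(\Gamma\cap B_r(z))\le\Lambda r$ for all balls $B_r(z)$.
\end{theorem}

The resonators need not fill $\Gamma$, so \eqref{eq:wiener} applies to every configuration in a cylinder. For such a configuration we define the capacity defect
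\[
 \Theta_i=\int_2^\infty\Big(\frac1{\log r}-\gamma_i(r)\Big)\frac{\dd r}r.
\]
We will see that it is well defined in $(-\infty,\infty]$.

\begin{theorem}[Chain asymptotics]\label{thm:chain}
Let $\cI$ be infinite and $K\subset\{|z_\perp|\le\rho\}$.
\begin{enumerate}[label=(\alph*)]
\item For all $i\ne j$ we have $d_{ij}\log^2d_{ij}\,|\cC_{ij}|\ge c$. These quantities are bounded above if and only if $\sup_i\Theta_i<\infty$.
\item Either all $\Theta_i$ are infinite or all are finite. Fix $i$ and let $d_{ij}\to\infty$. In the first case, $d_{ij}\log^2d_{ij}\,|\cC_{ij}|\to\infty$. In the second case, the limits $q_k=\lim_{r\to\infty}e_k(r)\log r$ exist in $(0,\infty)$ and
\begin{equation}\label{eq:chain}
 -\cC_{ij}=\frac{q_iq_j}{4\pi d_{ij}\log^2d_{ij}}\,(1+o(1)).
\end{equation}
\item If every interval of length $L$ contains some $s_k$, then $q_i\asymp1$, and \eqref{eq:chain} holds uniformly in $i\ne j$ with $\cO(1/\log d_{ij})$ in place of $o(1)$.
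\end{enumerate}
\end{theorem}

We next consider screens, that is, configurations with
\begin{equation}\label{eq:slab}
 |s_i|+r_{\max}+d_{\min}\le\rho\qquad\text{for all }i\in\cI.
\end{equation}
Their weights are integrals of $V_i$ over the two faces of the slab. Put
\[
 f_i^\pm(w)=V_i(w,\pm\rho),\quad f_i=f_i^++f_i^-,\quad q_i^\pm=\int_{\R^2}f_i^\pm,\quad Q_i(r)=\int_{B'_r(a_i)}f_i,
\]
and, for screens, $q_i=q_i^++q_i^-\in(0,\infty]$. We call a disc $B'_t(w)$ a \emph{hole} if
\[
 \capa\big(K\cap(\overline{B'_t(w)}\times\R)\big)\le t/10,
\]
and set
\[
 S_i=\sup\sum_n\frac{t_n^3}{|w_n-a_i|^3}.
\]
The supremum is over finite families of disjoint holes $B'_{t_n}(w_n)$ with $1\le t_n\le|w_n-a_i|/4$.

\begin{theorem}[Screen asymptotics]\label{thm:screen}
Let $\cI$ be infinite and assume \eqref{eq:slab}.
\begin{enumerate}[label=(\alph*)]
\item For all $i\ne j$,
\begin{equation}\label{eq:product}
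 d_{ij}^3|\cC_{ij}|\asymp Q_i(d_{ij})Q_j(d_{ij})\ge c,
\end{equation}
and $cS_i\le q_i\le C\exp(CS_i)$. The quantities $d_{ij}^3|\cC_{ij}|$ are bounded above if and only if $\sup_iS_i<\infty$.
\item Either all $S_i$ are infinite or all are finite. Fix $i$ and let $d_{ij}\to\infty$. In the first case, $d_{ij}^3|\cC_{ij}|\to\infty$. In the second case,
\begin{equation}\label{eq:screen}
 -\cC_{ij}=\frac{q_i^+q_j^++q_i^-q_j^-}{2\pi d_{ij}^3}\,(1+o(1)).
\end{equation}
\item If every point of $\R^2$ is within distance $L$ of some $a_k$, then $q_i^\pm\asymp1$, and \eqref{eq:screen} holds uniformly in $i\ne j$ with $\cO(\log d_{ij}/d_{ij})$ in place of $o(1)$.
\end{enumerate}
\end{theorem}

The last result shows that no uniform rate lies strictly between those of screens and crystals. For spheres, its first assertion is \cite[Theorem 2.7]{AT}; the new part is the converse.

\begin{theorem}[Crystal dichotomy]\label{thm:crystal}
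Let $\cI$ be infinite. If every point of $\R^3$ is within distance $L$ of some $x_k$, then $\exp(-Cd_{ij})\le|\cC_{ij}|\le C\exp(-cd_{ij})$ for all $i\neq j$. If there is no such $L$, then there are pairs with $d_{ij}$ arbitrarily large and
\[
 |\cC_{ij}|\ge c\,d_{ij}^{-3},
\]
where $c$ depends only on $r_{\max}$ and $d_{\min}$.
\end{theorem}

\section{Preliminaries}\label{sec:prelim}
\subsection{Capacities and charges}
Let $G(z)=1/(4\pi|z|)$. We use the following classical facts \cite{Lan}. A compact set $H$ has an equilibrium measure $\mu$, whose potential $u=G*\mu$ satisfies $u\le1$ and $\mu(H)=\int|\nabla u|^2=\capa H$. We have $u=1$ quasi-everywhere on $H$, and at the vertex of every truncated cone contained in $H$. The function $u$ minimises the Dirichlet energy among functions that vanish at infinity and equal $1$ quasi-everywhere on $H$. Both $u$ and $\capa H$ are monotone and subadditive in $H$. A measure $\lambda\ge0$ carried by $H$ satisfies
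\begin{equation}\label{eq:caplower}
 \lambda(H)^2\le\capa H\int G*\lambda\dd\lambda,\qquad\text{hence}\qquad\lambda(H)\le\capa H\sup_{\operatorname{supp}\lambda}G*\lambda.
\end{equation}
Conversely, any $\lambda\ge0$ with $G*\lambda\ge m$ on $H$ has mass at least $m\capa H$.

We also need Maz'ya's inequality \cite[Section 14.1]{M11}. If $Z=B'_t(w)\times(-t,t)$ and $u\in H^1(Z)$ vanishes quasi-everywhere on a compact set $H\subset\overline Z$, then
\begin{equation}\label{eq:mazya}
 \capa H\int_Zu^2\le Ct^3\int_Z|\nabla u|^2.
\end{equation}

From now on, $r_0$ is a sufficiently large constant and $M_i(r)=\sup_{|z-x_i|\ge r}V_i(z)$. Since $V_i$ is subharmonic outside $\overline{D_i}$, this supremum is attained on $\partial B_r(x_i)$ when $r\ge r_{\max}$.

\begin{lemma}\label{lem:charge}
We have $|\sigma_i|(\R^3)\le C$ and $V_i=G*\sigma_i$.
\end{lemma}
\begin{proof}
Testing $\sigma_i$ against a cutoff around $D_i$ gives $\cC_{ii}\le C$. The mean of $V_i$ on $\partial B_r(x_i)$ equals $\int_r^\infty e_i(t)\dd t/(4\pi t^2)$. It is nonnegative and $e_i$ is nonincreasing on $[r_{\max},\infty)$, so $e_i\ge0$ there. Thus $|\sigma_i|(\R^3)\le2\cC_{ii}$. The function $V_i-G*\sigma_i$ is harmonic and its means over large balls tend to zero, so it vanishes.
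\end{proof}

\subsection{Local estimates}
\begin{lemma}\label{lem:ball}
If $B\subset\Omega$ is a closed ball of radius $R$ and $i\ne j$, then $|\cC_{ij}|\ge4\pi R\,\min_BV_i\,\min_BV_j$.
\end{lemma}
\begin{proof}
Let $\lambda$ be the equilibrium measure of $B$, let $g\le1$ be its Green potential in $\Omega$, extended by zero, and put $m=\min_BV_i$. By the maximum principle, $V_i-mg\ge0$. This function vanishes on $\overline{D_j}$, so it is subharmonic near $\overline{D_j}$. Since $\Delta g|_K$ is the balayage of $\lambda$ onto $K$, we get $|\cC_{ij}|\ge m\,\Delta g(\overline{D_j})=m\int V_j\dd\lambda$.
\end{proof}

Let $\widehat D_k$ be the open $d_{\min}/3$-neighbourhood of $\conv D_k$ and put $\Omega_*=\R^3\setminus\bigcup_k\widehat D_k$. The next lemma adapts the detours around enlarged resonators used in \cite{AT}.

\begin{lemma}\label{lem:local}
\begin{enumerate}[label=(\alph*)]
\item $V_i\ge c$ on $\partial\widehat D_i$.
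\item $V_i(z')\le\exp(C+C|z-z'|)V_i(z)$ for $z\in\Omega_*$ and $z'\in\R^3$.
\item $|\cC_{ij}|\asymp V_i(z)$ for $j\ne i$ and $z\in\partial\widehat D_j$. In particular, $\exp(-Cd_{ij})\le|\cC_{ij}|\le C$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Put $s=\min\{1,d_{\min}\}/10$. For $y\in\widehat D_i$, the function $V_i$ is superharmonic in $B_{5s}(y)$. Hence $V_i\ge m$ on $B_s(y)$ implies $V_i\ge m/27$ on $B_{2s}(y)$. Iterate this along segments starting at $x_i$.

(b) First let $z'\in\Omega_*$. Remove from the segment $[z,z']$ its intersection with each $\widehat D_k$ that it meets, and add $\partial\widehat D_k$. The result is a connected subset of $\Omega_*$. It is covered by $C(1+|z-z'|)$ balls of radius $d_{\min}/12$ centred on it, so Harnack's inequality applies. If $z'\in\widehat D_k$, then $V_i(z')\le C\max_{\partial\widehat D_k}V_i$, by subharmonicity for $k\ne i$ and by (a) for $k=i$.

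(c) Testing $\sigma_i$ against a cutoff supported in $\widehat D_j$ and using (b) gives the upper bound. The lower bound follows from (a), Harnack's inequality and Lemma \ref{lem:ball} for $\overline{B_{d_{\min}/6}(z)}$.
\end{proof}

By (c), it suffices to prove our estimates for large $d_{ij}$.

\subsection{From flux to the far field}
Fix $i\ne j$ with $d=d_{ij}\ge r_0$, and let $A=\{d/3<|z-x_j|<2d/3\}$. Points of $A$ are at distance between $d/3$ and $2d$ from both centres. Choose $\chi\in C_c^\infty(B_{2d/3}(x_j))$ equal to $1$ near $\overline{B_{d/3}(x_j)}$, with $|\nabla^k\chi|\le Cd^{-k}$ for $k=1,2$. For $u,v\in H^1(A)$ define
\[
 [u,v]=\int_A(u\nabla v-v\nabla u)\cdot\nabla\chi,\qquad\|u\|=\Big(d^{-3}\int_A|u|^2\Big)^{1/2},\qquad\|u\|_1=\|u\|+d\|\nabla u\|.
\]

\begin{lemma}[Pairing]\label{lem:pair}
We have $-\cC_{ij}=[V_i,V_j]\le Cd\,M_i(d/4)M_j(d/4)$. For any $U_i,U_j\in H^1(A)$,
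\[
 \big|\cC_{ij}+[U_i,U_j]\big|\le Cd\,\big(\|V_i-U_i\|\,M_j(d/4)+\|U_i\|_1\|V_j-U_j\|\big).
\]
\end{lemma}
\begin{proof}
Integration by parts gives $[V_i,V_j]=\int\chi V_i\dd\sigma_j-\int\chi V_j\dd\sigma_i=-\cC_{ij}$. It also gives $[u,v]=\int u(2\nabla v\cdot\nabla\chi+v\Delta\chi)$, so $|[u,v]|\le Cd\|u\|\|v\|_1$. Caccioppoli's inequality for nonnegative subharmonic functions yields $\|V_k\|_1\le CM_k(d/4)$ for $k=i,j$. Finally, $[V_i,V_j]-[U_i,U_j]=[V_i-U_i,V_j]-[V_j-U_j,U_i]$.
\end{proof}

Only the $L^2$ norms of the errors appear. This allows us to ignore the oscillations of $V_i$ near the resonators that meet $A$.

\section{Far-field estimates}\label{sec:far}
\subsection{Chains}
Assume the hypothesis $\gamma_k\le\omega$ of Theorem \ref{thm:wiener}, which forces $\omega(r)\to0$. The argument has three steps.
\begin{enumerate}[label=\arabic*.]
\item A dyadic shell carries only a fraction $\cO(\omega)$ of the net charge.
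\item Comparison with an equilibrium measure identifies this fraction up to $\cO(\omega^2)$.
\item Lemma \ref{lem:pair} is applied to two monopoles.
\end{enumerate}
Fix $i$, place $x_i$ at the origin and omit the index. Let $\nu$ be the negative part of $\sigma$. Let $\mu_r$ and $u_r$ be the equilibrium measure and potential of $K_r=K\cap\overline{B_r}$. Define
\[
 E(r)=\frac1r\int_{\partial B_r}V\dd S=\int\min\{1,r/|y|\}\dd\sigma(y).
\]
This function is bounded, and nonincreasing for $r\ge r_{\max}$. Write $\langle y\rangle=\max\{|y|,r_0\}$.

\begin{lemma}[Slow variation]\label{lem:slow}
For $r,s\ge r_0$ we have $E(r)\ge cr^{-1/4}$, $M(r/4)\le CE(r)/r$, $E(r)\le CE(2r)$, and
\begin{align}
 |\sigma|(\{s\le\langle y\rangle<2s\})&\le C\max\{1,r/s\}^{1/2}\,\omega(r)E(r),\label{eq:shell}\\
 \int\min\{|y|/r,r/|y|\}\dd|\sigma|(y)&\le C\omega(r)E(r).\label{eq:conc}
\end{align}
\end{lemma}
\begin{proof}
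Let $r\ge4r_{\max}$. Majorising $V$ by its exterior Poisson integral over $\partial B_{r/4}$ gives $M(r/2)\le CE(r/4)/r$. Since $V\ge0$, the Green potential of $\nu$ in $\{r/2<|z|<4r\}$ is at most $M(r/2)$. The Green function of this shell is at least $cG$ between points of $\{r\le|z|\le2r\}$. By \eqref{eq:caplower},
\begin{equation}\label{eq:shell0}
 \nu(\{r\le|y|\le2r\})\le CM(r/2)\capa K_{2r}\le C\omega(r)E(r/4).
\end{equation}
Summing over dyadic shells, we find
\begin{equation}\label{eq:rec}
 E(r)-E(4r)\le3\int_{|y|>r}\frac r{|y|}\dd\nu\le C_1\omega(r)E(r/4).
\end{equation}

We next prove a polynomial lower bound. Suppose that $V\ge m$ on a closed set $H\subset\partial B_r$ having at least half the area of the sphere. Let $g$ be the Green potential of $r^{-1}\mathrm dS|_H$ in $B_{4r}$. Then $g\le1$, and $g\ge c_1$ on $\partial B_{2r}$ with an absolute $c_1>0$. The maximum principle in $B_{4r}\setminus(H\cup K)$ gives $V\ge m(g-u_{4r})$. The mean of $u_{4r}$ on $\partial B_{2r}$ is at most $2\omega(4r)$. For large $r$, Chebyshev's inequality therefore gives $V\ge mc_1/2$ on at least half of $\partial B_{2r}$.

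To start this iteration, note that $u_{4r}\ge1/(r_{\max}+d_{\min})$ on $\partial B_{2r}\setminus\Omega_*$ for large $r$, by comparison with an inscribed unit ball. For a fixed large $r$, half of $\partial B_{2r}$ thus lies in $\Omega_*$, and $V\ge c$ there by Lemma \ref{lem:local}. We conclude that $E(r)\ge cr^{-N}$ for $r\geq r_{\max}$, with a constant $N>0$.

Put $\alpha_k=E(4^k)$ and $\theta=4^{-N-1}$. Choose a large $k_1$ with $C_1\omega(4^{k_1})\le\theta/10$. The lower bound shows that $\alpha_k\ge\theta\alpha_{k-1}$ for some $k$ with $k_1\le k\le C$. Then \eqref{eq:rec} gives $\alpha_{k+1}\ge\frac9{10}\alpha_k\ge\theta\alpha_k$, and by induction the same holds for all larger $k$. Since $\frac9{10}>4^{-1/4}$,
\[
 E(s)\le C(r/s)^{1/4}E(r)\qquad(r_{\max}\le s\le r).
\]
This proves the first three assertions. Combined with \eqref{eq:shell0}, Lemma \ref{lem:charge} and the monotonicity assumptions on $\omega$, it gives \eqref{eq:shell}. Summing \eqref{eq:shell} over $s=2^kr_0$ gives \eqref{eq:conc}.
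\end{proof}

The charge just outside $B_r$ interacts with $\mu_r$. We need this interaction to be of second order on average.

\begin{lemma}\label{lem:beta}
Let $\beta(r)=\int_{|y|>r}u_r\dd\nu$. Then $\int_R^{2R}\beta(r)\dd r\le CR\,\omega(R)^2E(R)$ for $R\ge r_0$.
\end{lemma}
\begin{proof}
Fix $y$ with $|y|>R$ and put $H_k=K_{2R}\cap\{2^k\le|z-y|\le2^{k+1}\}$ for $k\in\Z$. Let $\phi_k$ be dyadic cutoffs equal to $1$ on these shells, with bounded overlap and $|\nabla\phi_k|\le C2^{-k}$. Hardy's inequality gives the familiar quasi-additivity estimate
\[
 \sum_k\capa H_k\le\sum_k\int|\nabla(\phi_ku_{2R})|^2\le C\int\Big(|\nabla u_{2R}|^2+\frac{u_{2R}^2}{|z-y|^2}\Big)\le C\capa K_{2R}.
\]
For $r<\min\{2R,|y|\}$, the set $K_r$ is covered by those $H_k$ with $2^{k+1}\ge|y|-r$. Thus $u_r(y)$ is at most the sum of $\capa H_k/(4\pi2^k)$ over these $k$. Each $k$ occurs for a set of radii $r$ of length at most $2^{k+1}$. Therefore
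\[
 \int_R^{\min\{2R,|y|\}}u_r(y)\dd r\le C\sum_k\capa H_k\le CR\,\omega(R).
\]
For $|y|\ge4R$, the direct bound $u_r(y)\le\capa K_{2R}/(2\pi|y|)$ improves this by a factor $CR/|y|$. Integrate against $\nu$ and apply \eqref{eq:conc}.
\end{proof}

\begin{proposition}[Decay of the net charge]\label{prop:ode}
There is $\kappa\asymp1$ such that both $e(r)$ and $E(r)$ equal $\kappa\exp(-W(r)+\cO(\varepsilon(r)))$ for $r\ge C$.
\end{proposition}
\begin{proof}
Put $F(r)=\int(1-|y|/r)_+\dd\sigma(y)$. By \eqref{eq:conc}, the quantities $e(r)$, $E(r)$ and $F(r)$ agree up to factors $1+\cO(\omega(r))$. The function $F$ is locally Lipschitz. For almost every $r$ we have $|\sigma|(\partial B_r)=0$ and $r^2F'(r)=\int_{B_r}|y|\dd\sigma$.

Fix such an $r\ge r_0$. Set $\psi(x)=\min\{|x|,r\}$ and
\[
 k(x,y)=\frac{\psi(x)-\psi(y)}{|x-y|},\qquad I=\frac1{4\pi}\iint k(x,y)\dd\sigma(y)\dd\mu_r(x).
\]
We evaluate $I$ in two ways. Since $V=0$ on $K\setminus\overline{D_i}$ and $u_r=1$ on $K\cap B_r$, Fubini's theorem gives
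\begin{equation}\label{eq:I1}
 I=\int\psi V\dd\mu_r-\int\psi u_r\dd\sigma=\cO(1)-r^2F'(r)+r\beta(r).
\end{equation}

Now let $|x|\le r$. For $|y|\le r$ we have $|k(x,y)-1|\le C\min\{1,|y|/|x|\}$, and for $|y|>r$ we have $|k(x,y)|\le Cr/|y|$. By \eqref{eq:shell},
\[
 \Big|\int k(x,y)\dd\sigma(y)-e(r)\Big|\le C\big(r/\langle x\rangle\big)^{1/2}\omega(r)E(r).
\]
For $1\le s\le r$, \eqref{eq:caplower} gives $\mu_r(\overline{B_s})\le\capa K_s\le4\pi r\omega(r)(s/r)^{3/4}$. Hence $\int(r/\langle x\rangle)^{1/2}\dd\mu_r\le Cr\omega(r)$, and
\begin{equation}\label{eq:I2}
 I=r\gamma(r)F(r)+\cO\big(r\omega(r)^2E(r)\big).
\end{equation}

Since $r\omega(r)^2E(r)\ge cr^{1/4}$, comparison of \eqref{eq:I1} and \eqref{eq:I2} yields, for almost every large $r$,
\[
 (\log F+W)'(r)=\frac{\beta(r)}{rF(r)}+\cO\Big(\frac{\omega(r)^2}r\Big).
\]
By Lemmas \ref{lem:slow} and \ref{lem:beta}, the absolute value of the right-hand side has integral $\cO(\omega(R)^2)$ over $[R,2R]$, and hence $\cO(\varepsilon(R))$ over $[R,\infty)$. As $\log F+W=\cO(1)$ at a fixed large radius, the claim follows.
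\end{proof}

\subsubsection*{Proof of Theorem \ref{thm:wiener}}
Let $d=d_{ij}$ be large and put $U_k=E_k(d)G(\cdot-x_k)$ for $k=i,j$. Green's formula gives $[U_i,U_j]=E_i(d)E_j(d)/(4\pi d)$, and $\|U_k\|_1\le CE_k(d)/d$. In coordinates centred at $x_k$,
\[
 V_k-U_k=\int\big(G(\cdot-y)-\min\{1,d/|y|\}G\big)\dd\sigma_k(y).
\]
The integrand has norm at most $Cd^{-1}\min\{|y|/d,d/|y|\}$; for $|y|\asymp d$ this uses $G\in L^2_{\rm loc}(\R^3)$. Minkowski's inequality and \eqref{eq:conc} give $\|V_k-U_k\|\le C\omega(d)E_k(d)/d$. By Lemmas \ref{lem:pair} and \ref{lem:slow},
\[
 -\cC_{ij}=\frac{E_i(d)E_j(d)}{4\pi d}\big(1+\cO(\omega(d))\big),
\]
and Proposition \ref{prop:ode} proves \eqref{eq:wiener}.

For the last assertion, let $r\ge\rho$ and $z\in K\cap\overline{B_r(x_i)}$. Choose $p\in\Gamma$ with $|z-p|\le\rho$. The map $|\cdot-p|$ is $1$-Lipschitz from $\Gamma$ onto $[0,\infty)$. The potential at $z$ of $\mathcal H^1$ restricted to $\Gamma\cap B_{3r}(x_i)$ is therefore at least $\frac1{4\pi}\int_0^r\frac{\dd t}{t+\rho}$. Thus $\gamma_i(r)\le3\Lambda/\log(1+r/\rho)$. Since also $\gamma_i\le1$, we may take $\omega(r)=C/(4+\log r)$.\qed

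\subsection{Screens}
Assume only \eqref{eq:slab}. The planes $z_\parallel=\pm\rho$ lie in $\Omega_*$, so Lemma \ref{lem:local} gives
\begin{equation}\label{eq:faces}
 f_i^+\asymp f_i^-,\qquad V_i(w,s)\le Cf_i(w)\quad(|s|\le\rho),\qquad Q_i(1)\ge c.
\end{equation}
Outside the slab, $V_i$ is bounded and harmonic, and hence
\begin{equation}\label{eq:poisson}
 V_i=\sum_\pm\int_{\R^2}P_w^\pm\,f_i^\pm(w)\dd w,\qquad P_w^\pm(z)=\frac{(\pm z_\parallel-\rho)_+}{2\pi|z-(w,\pm\rho)|^3}.
\end{equation}
Write $h(z)=(|z_\parallel|-\rho)_+$. From \eqref{eq:faces} and \eqref{eq:poisson} we get
\begin{equation}\label{eq:lower}
 V_i(z)\ge\frac{cQ_i(r)h(z)}{(r+|z-x_i|)^3}\qquad(r\ge1,\ z\in\R^3).
\end{equation}

\begin{lemma}\label{lem:carleson}
For $r\ge r_0$ we have $M_i(r)\le CQ_i(r)/r^2$ and $Q_i(2r)\le CQ_i(r)$.
\end{lemma}
\begin{proof}
For $R\ge r_{\max}$, subharmonicity gives $M_i(2R)\le CR^{-3}\int_{B_{3R}(x_i)}V_i$. The slab contributes at most $CQ_i(3R)$ to the integral. Outside the slab, split \eqref{eq:poisson} at $|w-a_i|=NR$, with $N\ge6$. The inner part contributes at most $CRQ_i(NR)$, since the Poisson kernel has integral one on horizontal planes. The outer part is pointwise at most $CM_i(2R)/N$. Thus
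\[
 M_i(2R)\le CR^{-2}Q_i(NR)+CN^{-1}M_i(2R),
\]
with $C$ independent of $N$. Fix $N$ large enough to absorb the last term, and use $M_i(NR)\le M_i(2R)$. The second claim follows from $Q_i(2r)-Q_i(r)\le Cr^2M_i(r)$.
\end{proof}

\subsubsection*{Proof of \eqref{eq:product}}
The upper bound follows from Lemmas \ref{lem:pair} and \ref{lem:carleson}. For the lower bound, apply Lemma \ref{lem:ball} to the ball of radius $d=d_{ij}$ centred at $(a_i,\rho+2d)$. On this ball, $V_k\ge cQ_k(d)/d^2$ for $k=i,j$ by \eqref{eq:lower}.\qed

\medskip
We will also use a comparison principle, proved with a standard quadratic barrier.

\begin{lemma}\label{lem:compare}
Let $Z=B'_R(w)\times(-R,R)$ with $R\ge2\rho$. Let $u,v\in C(\overline Z)$ be harmonic in $Z\setminus K$. Suppose that $u\le1$ and $v\ge h$ on $\overline Z$, and that $u=0$ on $K\cap\overline Z$. Then $u(w,\pm\rho)\le8v(w,\pm\rho)/R$.
\end{lemma}
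\begin{proof}
The harmonic polynomial $p=R^{-2}(|z_\perp-w|^2-2z_\parallel^2+2\rho^2)$ is nonnegative on $K$. On the side of $Z$ we have $p\ge1-4h/R$. On its top and bottom, $p\ge-2$ and $8h/R\ge4$. The maximum principle gives $u\le p+8v/R$, and $p(w,\pm\rho)=0$.
\end{proof}

\section{Criteria and leading terms}\label{sec:crit}
We now relate the Wiener integrals and the weights to the geometry, and prove Theorems \ref{thm:chain}--\ref{thm:crystal}.

\subsection{Chains}
\begin{lemma}[Capacity along a segment]\label{lem:segment}
Let $J$ be a segment of the axis of length $\ell\le2r$, where $r\ge2$.
\begin{enumerate}[label=(\alph*)]
\item The closed $\rho$-neighbourhood of $J$ has capacity at most $2\pi\ell/\log r+4\pi\rho r/\log^2r$.
\item Suppose that every half-open interval of length $g\ge1$ in $J$ contains $s_k$ for at least $n\ge1$ indices $k$ with $|a_k|\le\rho$. Then the corresponding spheres $\partial B_1(x_k)$ carry a measure $\lambda$ with mass in $[\ell-g,\ell]$ and
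\[
 G*\lambda\le\frac1{2\pi}\Big(\log r+C\,\frac gn\log(2n)\Big).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Compute the energy of $\big(1-\log_+(\dist(\cdot,J)/\rho)/\log r\big)_+$.

(b) Take $\lfloor\ell/g\rfloor$ consecutive intervals of length $g$. In each, choose $n$ centres, and spread mass $g/n$ uniformly over each of their unit spheres. Fix $z$. For $m\ge1$, at most two intervals have distance in $[mg,(m+1)g)$ from $z_\parallel$, and each contributes at most $1/(4\pi m)$. Together they contribute at most $(\log r+C)/(2\pi)$. There are at most four remaining intervals. By \eqref{eq:standing}, there are at most $C$ centres per unit length, so these intervals contribute at most $C(g/n)\log(2n)$. For the same reason, $g/n\ge c$.
\end{proof}

\subsubsection*{Proof of Theorem \ref{thm:chain}}
Let $\Theta_i(r)$ be the integral defining $\Theta_i$, taken over $[2,r]$. Lemma \ref{lem:segment}(a) gives $\gamma_i(r)\le1/\log r+\rho/\log^2r$. Hence $\Theta_i$ is well defined, and
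\begin{equation}\label{eq:mono}
 \Theta_i(R)-\Theta_i(r)\ge-\rho/\log r\qquad(2\le r\le R\le\infty).
\end{equation}
With $d=d_{ij}$, Theorem \ref{thm:wiener} becomes
\begin{equation}\label{eq:theta}
 4\pi d\log^2d\,|\cC_{ij}|=\kappa_i\kappa_j\log^22\,\exp\big(\Theta_i(d)+\Theta_j(d)+\cO(1/\log d)\big),
\end{equation}
and $e_i(r)\log r\to q_i=\kappa_i\log2\,\exp\Theta_i$. The lower bound and the sufficiency in (a) follow from \eqref{eq:mono}. For necessity, fix $i$, let $d\to\infty$ and use $\Theta_j(d)\ge-C$. The same argument gives the divergence in (b).

Since $B_{r-d}(x_i)\subset B_r(x_j)$, we have for $R\ge2d$
\[
 \int_d^R\gamma_j(r)\frac{\dd r}r\ge\int_d^{R-d}\gamma_i(t)\frac{t\dd t}{(t+d)^2}\ge\int_d^R\gamma_i(t)\frac{\dd t}t-\frac C{\log d}.
\]
The same holds with $i$ and $j$ exchanged. Thus $\Theta_i$ and $\Theta_j$ are finite simultaneously, and in that case
\[
 \Theta_j-\Theta_j(d)=\Theta_i-\Theta_i(d)+\cO(1/\log d).
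\]
For fixed $i$ the right-hand side tends to zero, so \eqref{eq:theta} proves (b).

In case (c), apply Lemma \ref{lem:segment}(b) to $J=[s_i-r+3\rho,s_i+r-3\rho]$, with $n=1$ and $g=L+1$. By \eqref{eq:caplower}, $\gamma_i(r)=1/\log r+\cO(\log^{-2}r)$. Hence $\Theta_i=\cO(1)$ and $\Theta_i-\Theta_i(d)=\cO(1/\log d)$ uniformly in $i$, and \eqref{eq:theta} concludes the proof.\qed

\subsection{Screens}
The next lemma shows that a hole of radius $t$ contributes to $q_i$ in proportion to $t^3$.

\begin{lemma}[Contribution of holes]\label{lem:holes}
Let $R\ge1$ and $D=|w_0-a_i|\ge4R$.
\begin{enumerate}[label=(\alph*)]
\item If $B'_R(w_0)$ is a hole, then $\int_{B'_R(w_0)}f_i\ge cQ_i(D)R^3/D^3$.
\item If $R\ge r_0$, there is a finite family of disjoint holes $B'_{t_n}(w_n)$, with $1\le t_n\le R$ and $|w_n-w_0|<2R$, such that
\[
 \int_{B'_R(w_0)}f_i\le\frac{CQ_i(D)}{D^2R}\Big(R^2+\sum_nt_n^3\Big).
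\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $B$ be the ball of radius $R$ centred at $(w_0,\rho)$, and let $u$ be the equilibrium potential of $K\cap\overline B$. Let $g$ be harmonic in $B$ with boundary values $(z_\parallel-\rho)_+/R$. By \eqref{eq:lower} and the maximum principle,
\[
 V_i\ge cQ_i(D)RD^{-3}(g-u)\qquad\text{in }B.
\]
We integrate this over the disc $\Sigma=B'_{R/2}(w_0)\times\{\rho\}$. Since $g=1/4$ at the centre, Harnack's inequality gives $g\ge1/18$ on $\Sigma$. The potential of area measure on $\Sigma$ is at most $R/4$, so $\int_\Sigma u\le(R/4)(R/10)$. As $\pi/72>1/40$, the claim follows.

(b) For $w\in B'_{2R}(w_0)$, let $t(w)\le\infty$ be the least number $t=2^k\rho$, $k\ge1$, for which $B'_t(w)$ is not a hole. If some $t(w)$ exceeds $R$, there is a hole centred at $w$ with radius in $(R/2,R]$. The claim then follows from $f_i\le2M_i(D/2)$ on $B'_R(w_0)$ and Lemma \ref{lem:carleson}. We may thus assume that $t(w)\le R$ for all $w$.

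Put $Z'=B'_{2R}(w_0)\times(-2R,2R)$ and $\Pi=\{|z_\parallel|=\rho\}$. Let $\tau\in H_0^1(Z'\setminus K)$ solve $-\Delta\tau=\mathrm dS|_\Pi$, and extend it by zero. Then $\tau\ge0$ and
\[
 T:=\int_\Pi\tau\dd S=\int|\nabla\tau|^2.
\]
Since $\Delta h=\mathrm dS|_\Pi$, the function $v=\tau+h$ is harmonic in $Z'\setminus K$. It is continuous in $Z'$ because the resonators are Lipschitz. Apply Lemma \ref{lem:compare} to $u=V_i/M_i(D/2)$ and $v$ at each $w\in B'_R(w_0)$, and integrate. This gives
\begin{equation}\label{eq:torsion}
 \int_{B'_R(w_0)}f_i\le\frac{8M_i(D/2)}R\,T\le\frac{CQ_i(D)}{D^2R}\,T.
\end{equation}

By Besicovitch's covering theorem, $B'_{2R}(w_0)$ is covered by closed discs $\overline{B'_{\ell_m}(p_m)}$, with $\ell_m=t(p_m)$, which split into a bounded number of disjoint families. These families are finite since $\ell_m\ge2\rho$. Put $Z_m=B'_{\ell_m}(p_m)\times(-\ell_m,\ell_m)$. None of the discs is a hole. Hence \eqref{eq:mazya} and the trace inequality give $\int_{\Pi\cap Z_m}\tau^2\le C\ell_m\int_{Z_m}|\nabla\tau|^2$. By the Cauchy--Schwarz inequality,
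\[
 T\le C\sum_m\ell_m^{3/2}\|\nabla\tau\|_{L^2(Z_m)}\le C\Big(\sum_m\ell_m^3\Big)^{1/2}T^{1/2},
\]
so $T\le C\sum_m\ell_m^3$. The discs with $\ell_m=2\rho$ contribute at most $CR^2$. For every other disc, $B'_{\ell_m/2}(p_m)$ is a hole. Choose the disjoint family for which these holes have the largest sum of cubed radii, and use \eqref{eq:torsion}.
\end{proof}

\begin{lemma}\label{lem:nohole}
There is an absolute constant $C_0$ with the following property. If $g\ge1$, $t\ge C_0g^2$, and every half-open square of side $g$ in $B'_t(w)$ contains some $a_k$, then $B'_t(w)$ is not a hole.
\end{lemma}
\begin{proof}
Tile the plane by such squares. For each square inside $B'_{t-1}(w)$, choose a centre above it and spread mass $g^2$ uniformly over $\partial B_1(x_k)$. The total mass is at least $t^2$. At a point $z$, the centres with $|a_k-z_\perp|\le2g$ contribute at most $Cg^2$ to the potential. The others contribute at most $\frac1{2\pi}\int_{B'_t(w)}|z_\perp-w'|^{-1}\dd w'\le t$. By \eqref{eq:caplower}, the capacity is at least $t^2/(t+Cg^2)>t/10$.
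\end{proof}

\subsubsection*{Proof of Theorem \ref{thm:screen}(a)}
Lemma \ref{lem:holes}(a) gives $q_i\ge cS_i$. For large $k$, cover $\{2^k\le|w-a_i|\le2^{k+1}\}$ by a bounded number of discs of radius $2^{k-3}$ centred in it. Lemmas \ref{lem:holes}(b) and \ref{lem:carleson} give
\[
 Q_i(2^{k+1})\le Q_i(2^k)\,(1+C2^{-k}+C\xi_k).
\]
Here $\xi_k$ is the sum in the definition of $S_i$ for an admissible family contained in $\{2^{k-1}<|w-a_i|<2^{k+2}\}$. Separating the residues of $k$ modulo $3$, we get $\sum_k\xi_k\le3S_i$, and so $q_i\le C\exp(CS_i)$. Finally, by \eqref{eq:product}, the quantities $d_{ij}^3|\cC_{ij}|$ are bounded if and only if $\sup_iq_i<\infty$. For necessity, one fixes $i$ and lets $d_{ij}\to\infty$.\qed

\subsubsection*{Proof of Theorem \ref{thm:screen}(b)}
By the maximum principle, $V_j$ is bounded by a multiple of $V_i$ outside $\widehat D_j$. Hence the $q_i$, and therefore the $S_i$, are all finite or all infinite. The second case is settled by \eqref{eq:product}, so assume that they are finite.

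Let $d=d_{ij}$ be large. For $k=i,j$ and points $b_k^\pm\in B'_{d/8}(a_k)$, put
\[
 U_k=q_k^+P^+_{b_k^+}+q_k^-P^-_{b_k^-}.
\]
Then $\|U_k\|_1+M_k(d/4)\le Cq_k/d^2$. We claim that
\begin{equation}\label{eq:dipoles}
 [U_i,U_j]=\sum_\pm\frac{q_i^\pm q_j^\pm}{2\pi|b_i^\pm-b_j^\pm|^3}.
\end{equation}
Kernels of opposite signs have disjoint supports. For $u=P^+_{b_i^+}$ and $v=P^+_{b_j^+}$, the field $u\nabla v-v\nabla u$ is divergence free above the slab, and vanishes on its upper face away from the poles. Hence $[u,v]$ is minus its flux through a small hemisphere around $(b_j^+,\rho)$. In polar coordinates there, $v=\cos\vartheta/(2\pi r^2)$ and $u=\alpha r\cos\vartheta+\cO(r^2)$, with $\alpha=1/(2\pi|b_i^+-b_j^+|^3)$. The flux tends to $-\alpha$, which proves \eqref{eq:dipoles}.

On $A$ we decompose
\begin{equation}\label{eq:split}
 V_k=\sum_\pm\int_{B'_{d/8}(a_k)}P_w^\pm f_k^\pm(w)\dd w+Y_k,\qquad\|Y_k\|\le\frac Cd\|f_k\|_{L^2(\R^2\setminus B'_{d/8}(a_k))}.
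\end{equation}
The bound follows from \eqref{eq:faces} inside the slab. Outside it, we use that Poisson integration is an $L^2$ contraction on horizontal planes. Take $b_k^\pm=a_k$ and put
\[
 \eta_k=\frac1{q_k}\int_{\R^2}\min\{1,|w-a_k|/d\}f_k(w)\dd w\le1.
\]
For $w\in B'_{d/8}(a_k)$ we have $|P_w^\pm-P_{a_k}^\pm|\le C|w-a_k|/d^3$ on $A$. Outside this disc, $f_k\le Cq_k/d^2$ and the integral of $f_k$ is at most $8q_k\eta_k$. Thus $\|V_k-U_k\|\le Cq_k\eta_k^{1/2}/d^2$. Since $q_k^\pm\asymp q_k$, Lemma \ref{lem:pair} and \eqref{eq:dipoles} reduce \eqref{eq:screen} to $\eta_i,\eta_j\to0$.

For the fixed index $i$, this is dominated convergence. For the moving index $j$, fix $\delta\in(0,1)$, let $|w-a_j|\ge\delta d$ and put $R=|w-a_j|/2$. On $B'_R(w)\times(-R,R)$ we have $V_j\le Cq_j/R^2$ by Lemma \ref{lem:carleson}, and $V_i\ge c\delta^3R^{-3}h$ by \eqref{eq:lower}. For large $d$, Lemma \ref{lem:compare} therefore gives
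\[
 f_j(w)\le C\delta^{-3}q_jf_i(w).
\]
On $B'_{\sqrt d}(a_i)$ we use $f_j\le Cq_j/d^2$ instead. Consequently,
\[
 \eta_j\le\delta+\frac Cd+C\delta^{-3}\big(q_i-Q_i(\sqrt d)\big).
\]
Let $d\to\infty$ and then $\delta\to0$.\qed

\subsubsection*{Proof of Theorem \ref{thm:screen}(c)}
By Lemma \ref{lem:nohole}, all holes have radius at most $C$. Hence $S_k\le C\int_{|w|\ge3}|w|^{-3}\dd w\le C$ and $q_k^\pm\asymp1$. By \eqref{eq:product} and Lemma \ref{lem:local}, applied to a resonator near $w$,
\begin{equation}\label{eq:ftail}
 f_k(w)\le C(1+|w-a_k|)^{-3}.
\end{equation}
We now place the poles at the truncated barycentres
\begin{equation}\label{eq:bary}
 b_k^\pm=a_k+\frac1{q_k^\pm}\int_{B'_{d/8}(a_k)}(w-a_k)f_k^\pm(w)\dd w=a_k+\cO(\log d).
\end{equation}
In \eqref{eq:split}, we have $\|Y_k\|\le Cd^{-3}$. Expand $P_w^\pm$ and $P^\pm_{b_k^\pm}$ to first order in the position of the pole, around $a_k$. The linear terms of $V_k-U_k$ cancel by \eqref{eq:bary}. The constant terms differ by $\cO(d^{-3})$ on $A$, since $q_k-Q_k(d/8)\le C/d$. The remainders are at most
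\[
 Cd^{-4}\Big(\log^2d+\int_{B'_{d/8}(a_k)}|w-a_k|^2f_k(w)\dd w\Big)\le Cd^{-3}.
\]
Thus $\|V_k-U_k\|\le Cd^{-3}$, and Lemma \ref{lem:pair} gives
\begin{equation}\label{eq:refined}
 -\cC_{ij}=\sum_\pm\frac{q_i^\pm q_j^\pm}{2\pi|b_i^\pm-b_j^\pm|^3}+\cO(d^{-4}).
\end{equation}
Since $|b_i^\pm-b_j^\pm|=d+\cO(\log d)$, the proof is complete.\qed

\subsection{Crystals}
\subsubsection*{Proof of Theorem \ref{thm:crystal}}
In the relatively dense case, every ball of radius $L+2$ contains some $B_1(x_k)$. The sub-mean value inequality gives
\begin{equation}\label{eq:expstep}
 M_i(r+L+2)\le\big(1-(L+2)^{-3}\big)M_i(r)\qquad(r\ge r_{\max}).
\end{equation}
Both exponential bounds now follow from Lemma \ref{lem:local}(c).

Otherwise, $\delta(z)=\min_k|z-x_k|$ is unbounded. Suppose that $\delta(z)\ge r_0$ and that $x_k$ is a centre nearest to $z$. The closed ball around $z$ of radius $\delta(z)-r_{\max}-d_{\min}$ lies in $\Omega_*$. By Lemma \ref{lem:local}, $V_k\ge c$ on a patch of unit area of its boundary. The mean value property, Harnack's inequality and Lemma \ref{lem:ball} yield
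\begin{equation}\label{eq:nearest}
 V_k(z)\ge c\,\delta(z)^{-2},\qquad|\cC_{ik}|\ge c\,V_i(z)/\delta(z)\quad(i\ne k).
\end{equation}
Choose $z$ with $t=\delta(z)$ arbitrarily large. Let $x_i$ be a nearest centre and put $\Sigma=\partial B_t(x_i)$.

Suppose first that $\delta<t/2$ somewhere on $\Sigma$. Follow a great circle from $z$ towards such a point, until the first point $z'$ with $\delta(z')=t/2$. Harnack's inequality along this arc gives $V_i(z')\ge ct^{-2}$. If $x_j$ is a centre nearest to $z'$, then $d_{ij}\ge t/2$, and \eqref{eq:nearest} gives $|\cC_{ij}|\ge ct^{-3}\ge cd_{ij}^{-3}$.

Suppose now that $\delta\ge t/2$ on $\Sigma$. Then $V_i\ge ct^{-2}$ on $\Sigma$, and no centre satisfies $t/2<d_{ik}<3t/2$. As $\cI$ is infinite, we can choose $j$ minimising $d=d_{ij}$ subject to $d\ge3t/2$. The shell $\{t\le|y-x_i|\le5d/6\}$ lies in $\Omega$, and there
\[
 V_i(y)\ge\frac ct\Big(\frac1{|y-x_i|}-\frac6{5d}\Big).
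\]
At $z'=x_i+\frac23(x_j-x_i)$ this gives $V_i(z')\ge cd^{-2}$. Moreover, $x_j$ is a centre nearest to $z'$, and $\delta(z')=d/3$. Hence \eqref{eq:nearest} gives $|\cC_{ij}|\ge cd^{-3}$.\qed

\section{Examples and sharpness}\label{sec:ex}
\subsection{Chains}
\begin{example}[Periodic chains and the error term]
Consider a chain of period $\ell$ with one resonator per cell, so that all $q_i$ equal some $q$. Since $e_0(r)\to0$, we have $e_0(r)=|\sigma_0|(\{|y-x_0|>r\})$. Summing \eqref{eq:chain} gives $q/\log r\sim q^2/(2\pi\ell\log r)$. Thus $q=2\pi\ell$ and $-\cC_{0n}\sim\pi\ell/(|n|\log^2|n|)$, consistently with \cite{ABQU}.

Dilating the chain by $2$ doubles $\cC_{ij}$, $q$ and $d_{ij}$. The ratio of $-\cC_{ij}$ to its leading term is then multiplied by $\log^2(2d_{ij})/\log^2d_{ij}$. The relative error therefore cannot be $o(1/\log d_{ij})$ for both chains, and Theorem \ref{thm:chain}(c) is sharp.
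\end{example}

\begin{example}[Ends and junctions]
Take a finite chain in a cylinder, with bounded gaps. For $k=i,j$, let $\ell_k$ be $2$ plus the smaller of $d=d_{ij}$ and the distance from $s_k$ to the nearest end. For $2\le r\le d$, Lemma \ref{lem:segment} gives
\[
 \gamma_k(r)=\frac{r+\min\{r,\ell_k\}}{2r\log r}+\cO(\log^{-2}r).
\]
By Theorem \ref{thm:wiener}, uniformly in the length of the chain,
\[
 |\cC_{ij}|\asymp\frac1{d\log d\,\sqrt{\log\ell_i\log\ell_j}}.
\]
The two ends thus interact with strength $1/(d\log d)$.

Next take $m$ semi-infinite chains with bounded gaps along distinct rays from $x_0$. Apply Lemma \ref{lem:segment} on each ray inside $B_r(x_0)$. The mutual energies of the resulting measures are at most $C\int_0^r\int_0^r(1+s+t)^{-1}\dd s\dd t\le Cr$, with $C$ depending on the rays. Subadditivity and \eqref{eq:caplower} give $\gamma_0(r)=m/(2\log r)+\cO(\log^{-2}r)$. For $r\le cd_{0j}$, the ball $B_r(x_j)$ meets only one chain, so $W_j(d_{0j})=\log\log d_{0j}+\cO(1)$. Hence
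\[
 |\cC_{0j}|\asymp d_{0j}^{-1}(\log d_{0j})^{-1-m/2}.
\]
\end{example}

\begin{example}[Random vacancies]
In a chain as in Theorem \ref{thm:chain}(c), keep each resonator independently with probability $p\in(0,1)$. The gaps are then almost surely unbounded. By Chernoff's bound and the Borel--Cantelli lemma, almost surely for large $r$, every interval of length $C\log r$ in $[-2r,2r]$ contains at least $c\log r$ centres. Lemma \ref{lem:segment} gives $1/\log r-\gamma_i(r)=\cO(\log\log r/\log^2r)$ as $r\to\infty$. Thus $\Theta_i<\infty$, and \eqref{eq:chain} holds almost surely.
\end{example}

\subsection{Screens}
\begin{example}[Lattices and random vacancies]
Consider a periodic screen with one resonator per cell $Y\subset\R^2$. The function $1-\sum_kV_k$ is bounded, subharmonic and periodic. It attains its maximum in the slab and vanishes on $K$, so it is zero. Unfolding the integral defining $q_i^\pm$ gives $q_i^\pm=|Y|$. Moreover, $b_i^\pm-b_j^\pm=a_i-a_j$, so \eqref{eq:refined} gives, for any shape,
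\[
 -\cC_{ij}=\frac{|Y|^2}{\pi d_{ij}^3}+\cO(d_{ij}^{-4}).
\]
Now keep each resonator independently with probability $p\in(0,1)$. Almost surely for large $r$, every square of side $C\sqrt{\log r}$ in $B'_r(0)$ contains some $a_k$. By Lemma \ref{lem:nohole}, holes in $B'_r(0)$ have radius $\cO(\log r)$. Hence $S_i<\infty$, and \eqref{eq:screen} holds almost surely.
\end{example}

Without periodicity, the logarithm in the error term cannot be removed.

\begin{proposition}
There is a screen of unit balls as in Theorem \ref{thm:screen}(c) for which the relative error in \eqref{eq:screen} is at least $\log d_{ij}/d_{ij}$ along a sequence of pairs with $d_{ij}\to\infty$.
\end{proposition}
\begin{proof}
Start with centres in $3\Z^2\times\{0\}$. Fix a large integer $N$ and put $d_n=3N4^n$. In the strips $d_n<w_1<2d_n$, keep only the centres in $3N\Z^2\times\{0\}$. Take $a_i=(d_n,0)$ and $a_j=(2d_n,0)$, so that $d=d_n$. By symmetry $f_k^+=f_k^-$, and we write $b_k=b_k^\pm$. The constants in Lemmas \ref{lem:carleson} and \ref{lem:holes} do not depend on $N$. We write $C_N$ for constants that do, and move the origin to $a_i$.

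In the right half of $B'_{d/8}(0)$, each cell of the coarse lattice contains a concentric empty disc of radius $N$. By \eqref{eq:ftail}, $Q_i(D)\ge q_i/2$ for $D\ge C_N$. Summing Lemma \ref{lem:holes}(a) over the cells in the sector $w_1\ge|w_2|$ gives
\[
 \int_{B'_{d/8}(0)\cap\{w_1>0\}}w_1f_i\ge q_i\,(cN\log d-C_N).
\]

Cover the part of $B'_{d/8}(0)$ with $w_1\le-8r_0$ by discs $B'_R(p)$ centred in it, with $R=|p_1|/8$ and bounded overlap. Each $B'_{3R}(p)$ lies in the fine lattice, where holes have bounded radius by Lemma \ref{lem:nohole}. Lemma \ref{lem:holes}(b) gives $\int_{B'_R(p)}|w_1|f_i\le Cq_iR^2/|p|^2$, and these bounds sum to at most $Cq_i\log d$. The strip $-8r_0<w_1<0$ contributes at most $Cq_i$, by Lemma \ref{lem:carleson}.

Fix $N$ large. For large $n$, \eqref{eq:bary} then gives $(b_i-a_i)_1\ge\log d$, and in the same way $(b_j-a_j)_1\le-\log d$. The second components vanish by symmetry. Hence $|b_i-b_j|\le d-2\log d$, and \eqref{eq:refined} proves the claim.
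\end{proof}

\subsection{Crystals}
For crystals, relative density does not even guarantee an exponential rate.

\begin{proposition}
There is a relatively dense configuration of unit balls for which $d_{0j}^{-1}\log|\cC_{0j}|$ has no limit as $x_j\to\infty$ along a fixed ray.
\end{proposition}
\begin{proof}
Start with centres in $3\Z^3$, with $x_0=0$, and let $R_n=2^{n^2}$. In the shells $R_{2n}<|z|<R_{2n+1}$, keep only the centres in $3N\Z^3$. Take $x_j$ on the positive first axis and put $d=d_{0j}$.

If $d\sim R_{2n}/2$, iterate \eqref{eq:expstep} within the fine shell. This gives $-\log|\cC_{0j}|\ge cd$ for large $n$, with $c$ independent of $N$. If $d\sim R_{2n+1}/2$, the segment $\{(s,3N/2,3N/2):2R_{2n}\le s\le d\}$ is at distance at least $N$ from $K$. Harnack's inequality along it and Lemma \ref{lem:local} give $-\log|\cC_{0j}|\le C(R_{2n}+N+d/N)$, with $C$ independent of $N$. Choose $N>C/c$.
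\end{proof}

\section{Conclusion}\label{sec:concl}
Disordered chains and screens have exact long-range interaction laws, in which the geometry enters through weights attached to the individual resonators. The capacity defect $\Theta_i$ and the hole sum $S_i$ decide when the rates $d^{-1}\log^{-2}d$ and $d^{-3}$ hold, and relative density decides when the decay is exponential.

Some cases are not settled here. For screens with $S_i=\infty$, we determine $\cC_{ij}$ only up to constants, through \eqref{eq:product}. For crystals, a leading term requires further structure, such as periodicity, which we have not considered. Finally, our constants depend on $d_{\min}$, so the estimates are not shown to be uniform for nearly touching resonators.

\end{document}
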